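\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The entropy principle from Newton's equations,\\ in and out of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lieb and Yngvason express the Second Law as the statement that an additive entropy decides exactly which adiabatic changes of state are possible. They asked what becomes of this statement, particularly away from equilibrium, when adiabatic processes are defined by dynamical laws. We answer this question for three-dimensional Lennard-Jones fluids and mixtures that obey Newton's equations and are driven by a fixed finite number of long-wave external fields. For reproducible states, simple or compound and however far from equilibrium, we prove that a transition is possible if and only if the total entropy does not decrease. The proof uses no ergodic hypothesis, noise or heat bath, and it applies at all densities. For states that vary from one preparation to the next we also determine the relation completely, and we compute the entropies $S_-$ and $S_+$. The main step is a mechanical theorem: the fields can approximate every compactly supported volume-preserving rearrangement of the many-particle phase space, with control of the mean energy.
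\end{abstract}

\section{Introduction}

The Second Law makes two claims. The first is that the entropy of a thermally insulated body cannot be lowered. The second is that every change which does not lower the entropy can actually be carried out. It is the second claim that makes entropy unique and measurable. Mechanics accounts for the first by Liouville's theorem \cite{J}. The second has traditionally rested on the ergodic hypothesis \cite{Ka}, which is not known for any realistic fluid.

Lieb and Yngvason \cite{LY1} combine the two claims in their {\it Entropy Principle}: a state $Y$ is adiabatically accessible from a state $X$ of the same matter content, written $X\prec Y$, if and only if $S(X)\le S(Y)$, where $S$ is additive and extensive. In \cite{LY2} they show that $S$ has a unique monotone extension to non-equilibrium states precisely when any two states are {\it comparable} with respect to $\prec$. Otherwise the extensions range between two functions $S_-$ and $S_+$. They regard comparability as implausible already in the presence of a heat flux, and they stress that states must be {\it reproducible} if entropy is to be useful. Their paper ends by proposing the study of models in which $\prec$ comes from dynamics. It also names additivity as one of the hardest things that a dynamical proof of the Second Law would have to deliver.

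Here we give such a proof for the standard model of a classical fluid. The interaction is fixed and always present. The experimenter controls 26 real amplitudes of an external potential, which is the same for all particles, and makes no measurements. The strength and duration of the fields are not restricted, in keeping with \cite{LY1,LY2}, where adiabatic processes need not be gentle.

There are three lines of related work. The first concerns the prohibitive half of the Second Law; see \cite{PW,Ta,CYHS}, and \cite{Ga,Ca} for the bounds on work that follow from Liouville's theorem. In the other direction, isentropic flow has been derived for particle dynamics with added noise \cite{OVY}.

The second line obtains both halves by postulating a large class of operations. Weilenmann, Kraemer, Faist and Renner \cite{WKFR} identified $S_\pm$ with min- and max-entropies in this way. Faist, Sagawa and their collaborators \cite{FS,SF} proved that ergodic states of quantum spin lattices are reversibly interconvertible by thermal operations, with a small supply of coherence, and that mixtures of such states in general are not. The form of our answer is anticipated by these papers. They allow, however, a heat bath and every energy-conserving unitary. Our task is to produce the required transformations from the equations of motion.

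The third line is control theory. The closest result is that of Kazandjian, Pozzoli and Sigalotti \cite{KPS}, who approximate all rearrangements of a Liouville density for smooth mechanical systems on $\R^d$ and $\T^d$. Their number of controls grows with $d$, and for a fluid these controls would have to address the particles individually. For singular interactions, Mertz, Nersesyan and Rissel \cite{MNR} steer one known configuration to another. We need a single protocol that works for most microstates at once, although it cannot tell the particles apart and does not know their number.

The paper is arranged as follows. Section 2 defines the model and states the Entropy Principle (Theorem 1). Section 3 proves the mechanical theorem behind it (Theorem 2). Section 4 proves Theorem 1 and computes $S_\pm$ (Theorem 3). It also shows that, if bodies may be cut and reassembled, the protocol can be chosen independently of their size (Theorem 4).

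\section{Adiabatic accessibility for a classical fluid}

\subsection{The mechanical model}

There are finitely many species $\alpha$, possibly only one, with pairwise different masses $m_\alpha$. They interact through the pair potentials
\begin{equation}
\phi_{\alpha\beta}(r)=\phi_{\beta\alpha}(r)=A_{\alpha\beta}r^{-p}-B_{\alpha\beta}r^{-q},
\qquad A_{\alpha\beta}>0,\quad p>q>3,\quad p\ge4 .
\end{equation}
The usual Lennard-Jones case is $p=12$, $q=6$. The laboratory is a torus $\T=\R^3/\lambda\Z^3$ with $\lambda\ge1$.

A {\it microstate} $z$ is a finite unordered collection of particles $(\alpha_i,x_i,v_i)$ with distinct positions. The microstates with particle numbers $n=(n_\alpha)$ form a connected manifold $\Omega_n$, which we call a {\it sector}. We put $\Omega=\bigsqcup_n\Omega_n$ and $|n|=\sum_\alpha n_\alpha$. The {\it volume} $|A|$ of a set $A\subset\Omega$ is its Liouville measure, $\prod_i dx_i\,dv_i/\prod_\alpha n_\alpha!$. Sets and maps are considered modulo null sets. With $m_i=m_{\alpha_i}$, the energy is
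\begin{equation}
H=\sum_i\tfrac12m_i|v_i|^2+\sum_{i<j}\sum_{k\in\Z^3}\phi_{\alpha_i\alpha_j}(|x_i-x_j+\lambda k|).
\end{equation}

A {\bf protocol} is an external potential
\begin{equation}\label{field}
\boxed{\;W(x,t)={\rm Re}\sum_{k\in\{-1,0,1\}^3}a_k(t)\,e^{2\pi ik\cdot x/\lambda}\;}
\end{equation}
with piecewise constant amplitudes on a finite time interval. We identify it with the map $T:\Omega\to\Omega$ obtained by solving Newton's equations for $H+\sum_iW(x_i,t)$ over that interval.

We record some stability estimates of a familiar kind \cite{Ru}. Let $r_i$ be the smaller of $1$ and the distance from $x_i$ to the nearest other particle. The particles $j$ with $r_j\ge r_i$, together with their periodic images, are at mutual distances at least $r_i$. Hence, for $s>3$, the sum of $|x_i-x_j|^{-s}$ over those at distance at least $R\ge r_i$ from $x_i$ is at most $Cr_i^{-3}R^{3-s}$. Charging each pair to its member with the smaller $r_i$, we get
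$$\sum_{\rm pairs}|x_i-x_j|^{-s}\le C\sum_ir_i^{-s}.$$
Since $r^{-q}\le\eps r^{-p}+C_\eps$, there is a constant $C_0$ such that $E:=H+C_0|n|$ satisfies
\begin{equation}\label{stab}
c\sum_i\big(|v_i|^2+r_i^{-p}\big)\le E\le C\sum_i\big(|v_i|^2+r_i^{-p}\big).
\end{equation}
In particular $|n|\le CE$, and the sets $\{E\le{\rm const}\}$ are compact. Also, for $R\ge1$,
\begin{equation}\label{tail}
\sum_{\text{pairs at distance}\ \ge R}|\phi|\le CR^{3-q}E .
\end{equation}
These constants do not depend on $\lambda$. On a fixed torus the interparticle forces $F_i$ and the particle number obey
\begin{equation}\label{force}
\sum_i|F_i|\le CE^{1+1/p},\qquad |n|\le CE^{3/(p+3)},
\end{equation}
the latter by H\"older's inequality and $\sum_ir_i^3\le C\lambda^3$.

Under any smooth external potential we have $|\dot E|\le C\|\nabla W\|_\infty E$. Every protocol is therefore a globally defined, volume-preserving diffeomorphism.

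\subsection{States}

A {\it phase} is a translation-invariant, ergodic probability distribution $P$ on locally finite particle configurations in $\R^3$, with positive total density and with finite energy and entropy. Finite energy means
$$\Ex_P\sum_{x_i\in[0,1]^3}\big(|v_i|^2+r_i^{-p}\big)<\infty .$$
Finite entropy means that the restriction of $P$ to each cube $\Lambda$ has a density $f_\Lambda$ with respect to Liouville measure, and that
\begin{equation}
s(P)=-\lim_{|\Lambda|\to\infty}\frac1{|\Lambda|}\int f_\Lambda\log f_\Lambda
\end{equation}
is finite. (The limit exists by subadditivity; see \cite{GZ}.) We denote by $\rho(P)=(\rho_\alpha(P))$ the particle densities and by $u(P)$ the mean energy per unit volume.

Ergodicity refers here to translations in {\it space}. It says that spatial averages come out the same in every preparation, which is how we understand reproducibility. Nothing is assumed about evolution in time, and $P$ need not be close to a Gibbs distribution.

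A {\bf reproducible state} is a finite list $X=((P_1,V_1),\dots,(P_k,V_k))$ of phases and positive volumes. States are composed by joining the lists, and scaled by scaling the volumes. The matter content, energy and entropy of $X$ are
\begin{equation}
N(X)=\sum_jV_j\rho(P_j),\quad U(X)=\sum_jV_ju(P_j),\quad S(X)=\sum_jV_js(P_j).
\end{equation}

To realize $X$, embed disjoint closed cubes $D_j$ of volumes $V_j$ in a torus, and magnify the torus and the cubes by a factor $L$. A {\it sample of size $L$} is obtained by filling the cubes $LD_j$ independently according to the $P_j$ and leaving the rest empty. States that are being compared are placed in the same torus, each with its own cubes. It will turn out that these choices do not matter.

Let $\psi$ be a bounded measurable function of the particles in some cube $C_\psi$. Its average over a cube $\Lambda$ is
$$\langle\psi\rangle_\Lambda(z)=\frac1{|\Lambda|}\int_{\{y:\,C_\psi+y\subset\Lambda\}}\psi(z-y)\,dy ,$$
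where $z-y$ is the translated configuration. A {\it test} consists of finitely many such $\psi$ and a tolerance $\eps\in(0,1)$. A microstate {\it passes the test for $X$} if all its particles lie in the cubes $LD_j$ and, for all $\psi$ in the test and all $j$,
$$|\langle\psi\rangle_{LD_j}-\Ex_{P_j}\psi|\le\eps,\qquad |L^{-3}n-N(X)|\le\eps,\qquad |L^{-3}H-U(X)|\le\eps .$$

For samples of $X$, the three left sides tend to zero in mean as $L\to\infty$. This is the mean ergodic theorem. For the energy one also notes that pairs shorter than $R$ which cross the face of a cube contribute $O(RL^2)$ in mean, while longer pairs are covered by \eqref{tail}. Thus samples of $X$ pass every test for $X$ with probability tending to one, and $L^{-3}E$ is uniformly integrable.

A {\bf mixed state} $X=\sum_ap_aX_a$ is a finite list of reproducible states of the same matter content, prepared with probabilities $p_a>0$. The distribution of its sample is the corresponding convex combination. Its entropy is a random variable, with distribution function
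$$\mathcal F_X(t)=\sum_{a:\,S(X_a)\le t}p_a .$$

\subsection{The entropy principle}

For reproducible states we make the following definition.

\medskip
{\it $X\prec Y$ means that, for every test, there are protocols $T_L$ which take a sample of $X$ of size $L$ to a microstate passing the test for $Y$, with probability tending to one as $L\to\infty$.}
\medskip

For mixed states, with $Y=\sum_bq_bY_b$, we require the final distribution to be within $o(1)$, in total variation, of some $\sum_bq_b\nu_{b,L}$. Here $\nu_{b,L}$ is a probability measure on the microstates that pass the test for $Y_b$.

\begin{thm}[{\bf The entropy principle from Newton's equations}]
For reproducible states with the same matter content,
\begin{equation}\label{EP}
\boxed{\;X\prec Y\quad\text{if and only if}\quad S(X)\le S(Y).\;}
\end{equation}
More generally, for mixed states with the same matter content,
\begin{equation}\label{EPmix}
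\boxed{\;X\prec Y\quad\text{if and only if}\quad \mathcal F_X(t)\ge\mathcal F_Y(t)\ \text{ for all }t.\;}
\end{equation}
\end{thm}

\noindent{\bf Remarks}
\medskip

\noindent 1. Since $S$ and $N$ are additive and extensive, \eqref{EP} implies the axioms A1--A6 and the Comparison Property of \cite{LY2} for reproducible states. The content of additivity is that only the {\it total} entropy matters. One substance can lose any amount of entropy, provided another gains as much.
\medskip

\noindent 2. Equilibrium thermodynamics is included. For one species, Georgii \cite{Ge} proved that the microcanonical entropy density is the maximum of $s$ over translation-invariant distributions with given $\rho$ and $u$, and that the maximizers are Gibbs distributions. By ergodic decomposition and Carath\'eodory's theorem, each equilibrium state $(U,V)$ is then represented by a reproducible state whose $S$ is the usual entropy. Coexisting phases appear as separate entries of the list.
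\medskip

\noindent 3. The volumes in $X$ and $Y$ may differ, and so may the distribution of the species among the cubes. Mixtures can therefore be separated reversibly, without semipermeable membranes. For mixing processes, the axiomatic theory needs further assumptions to obtain the `if' in \eqref{EP}; see \cite{LY1}, Sect.~6.
\medskip

\noindent 4. The work delivered to the source of the field is $U(X)-U(Y)$, in units of $L^3$. The thermodynamic bound on the work available from a reproducible state is thus attained.

\section{Rearrangements of phase space}

In this section the torus is fixed, and constants may depend on it.

Let $g$ be a volume-preserving bijection of $\Omega$ that preserves each sector and satisfies $E\circ g\le CE$ for some $C$. We call $g$ {\it attainable} if the following holds. For every absolutely continuous probability measure $\mu$ with $\int E\,d\mu<\infty$ there are protocols $T_k$ such that
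\begin{equation}\label{att}
T_k\to g\ \text{ in $\mu$-probability},\qquad \int|E\circ T_k-E\circ g|\,d\mu\to0 .
\end{equation}
The second condition prevents the rare microstates on which a protocol fails from absorbing a significant amount of energy. Note that $\mu$ may charge infinitely many sectors.

\begin{thm}[{\bf All rearrangements are attainable}]
Let $g$ be a volume-preserving bijection of $\Omega$ that preserves each sector and is the identity outside a compact subset of $\bigsqcup_{|n|\ge2}\Omega_n$. Then $g$ is attainable.
\end{thm}

The proof has four steps. We first imitate arbitrary one-body potentials, and then use them to turn the velocities. The interaction next allows us to turn one velocity in a way that depends on all the other particles. Finally, these conditional rotations are combined to exchange any two sets of equal volume.

We shall use the following fact. If $T_k\to g$ as in \eqref{att}, then
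\begin{equation}\label{lusin}
h\circ T_k\to h\circ g\ \text{ in $\mu$-probability, for every measurable $h$.}
\end{equation}
Indeed, by Lusin's theorem $h$ agrees with a continuous function outside a set $A$ of small volume. The sets $T_k^{-1}A$ and $g^{-1}A$ have the same volume, so their probabilities are uniformly small.

\begin{lem}[{\bf Products and limits}]
Products of attainable maps are attainable. If attainable maps $g_k$ converge locally in measure to a volume-preserving bijection $g$, and $E\circ g_k\le CE$ with one constant $C$, then $g$ is attainable.
\end{lem}

\begin{proof}
Let $g,g'$ be attainable, and take $T_k$ as in \eqref{att}. By \eqref{lusin}, $g'T_k\to g'g$ in probability. The functions $E\circ g'T_k\le CE\circ T_k$ are uniformly integrable, so they converge in mean. It remains to approximate $g'$ with respect to the image of $\mu$ under $T_k$. The second statement follows from dominated convergence and a diagonal argument.
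\end{proof}

\subsection{From long waves to arbitrary potentials}

Let $\Phi_t$ be the flow of $H$. For a family $f=(f_\alpha)$ of smooth functions on $\T$, define the {\it kick}
$$K_f:\quad v_i\mapsto v_i-\nabla f_{\alpha_i}(x_i)/m_i ,$$
which leaves the positions unchanged. The next proof uses the saturation method of Agrachev and Sarychev \cite{AS}, in the squared-gradient form of Duca and Nersesyan \cite{DN}; see also \cite{KPS}. The additional point is the energy bound for singular forces.

\begin{lem}[{\bf One-body potentials}]
Every kick $K_f$ is attainable. So is the evolution under $H+\sum_if_{\alpha_i}(x_i)$ for any positive time.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the set of $f$ such that $K_{tf}$ is attainable for all $t\ge0$. By Lemma 1 it is a convex cone, closed under $C^1$ convergence, and it contains all families of constants. It also contains the potentials in \eqref{field}: apply $tf/\tau$ for a time $\tau$ and let $\tau\to0$.

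We claim that
\begin{equation}\label{square}
\pm f\in\mathcal C\quad\text{implies}\quad \big(|\nabla f_\alpha|^2/m_\alpha\big)\in\mathcal C .
\end{equation}
The attainable map $g_\tau=K_{-f/\sqrt\tau}\,\Phi_\tau K_{f/\sqrt\tau}$ is the time-one map of the Hamiltonian
$$\tau H\circ K_{f/\sqrt\tau}=\tau H-\sqrt\tau\sum_iv_i\cdot\nabla f_{\alpha_i}(x_i)+\sum_i\frac{|\nabla f_{\alpha_i}(x_i)|^2}{2m_i}.$$
As $\tau\to0$ it converges locally uniformly to the kick by $(|\nabla f_\alpha|^2/2m_\alpha)$. We need $E\circ g_\tau\le CE$ uniformly for small $\tau$.

From the definition, $E\circ g_\tau\le C(E+|n|/\tau)$. This suffices where $|n|/\tau\le E$. Elsewhere, \eqref{force} gives $E\le C\tau^{-(p+3)/p}$, so that
$$\sqrt\tau E^{1/p}\le C\tau^{1/2-(p+3)/p^2}.$$
The right side tends to zero because $p\ge4$. Along the flow of the displayed Hamiltonian, \eqref{force} also gives $|\dot E|\le C_1E(1+\sqrt\tau E^{1/p})$. For small $\tau$ the last factor is at most $2$ as long as $E(t)\le e^{3C_1}E(0)$. Hence $E(1)\le e^{2C_1}E(0)$, and \eqref{square} follows.

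We now suppress the factor $2\pi/\lambda$. Call a pair $(c,k)$, with $c=(c_\alpha)$ and $k\in\Z^3$, {\it available} if $(c_\alpha\cos(k\cdot x+\theta))\in\mathcal C$ for all $\theta$. If $(c,k)$ and $(c',l)$ are available, apply \eqref{square} to
$$c\cos(k\cdot x+\theta)+c'\cos(l\cdot x)\quad\text{and}\quad c\sin(k\cdot x+\theta)+c'\sin(l\cdot x).$$
Their squared gradients add up to a constant plus $2cc'(k\cdot l)\cos((k-l)\cdot x+\theta)$. We may also replace $l$ by $-l$. So $(cc'/m,\,k\pm l)$ is available if $k\cdot l\ne0$, where products are taken species by species.

Start from the pairs $(1,k)$ with $k\in\{-1,0,1\}^3$, and repeatedly increase the modulus of a nonzero coordinate by one. This shows that for each $k\ne0$ some $(m^{-j},k)$ is available. Passing from $k$ to $k+l$ and back, with $|l|=1$ and $k\cdot l>0$, multiplies the coefficient by $m^{-2}$. As the masses differ, the vectors $m^{-j},m^{-j-2},\dots$ span all coefficients. Thus $\mathcal C$ contains all families of trigonometric polynomials, and hence all smooth $f$.

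The last statement follows from Lemma 1 applied to the products $(\Phi_{t/k}K_{tf/k})^k$, since $E\circ K_{tf/k}\le e^{C/k}E$.
\end{proof}

\subsection{Turning the velocities}

Half a period of a harmonic oscillator reverses its velocity. We apply this in a fine array of wells. Local harmonic wells are also used in \cite{KPS}, to run a free flow backwards.

\begin{lem}[{\bf Rotations and reflections}]
For any measurable functions $O_\alpha:\T\to{\rm O}(3)$, the map $v_i\mapsto O_{\alpha_i}(x_i)v_i$ is attainable.
\end{lem}

\begin{proof}
By Lemma 1 it is enough to treat the map $g$ that applies one plane reflection $O$ to the velocities of the particles of one species $\alpha$ in a small ball $B$. Choose Cartesian coordinates in $B$ such that $O$ reverses the first component.

We begin with a one-particle problem. Let $Q(y)=\frac12{\rm dist}(y,2\Z)^2$ and $(\omega_1,\omega_2,\omega_3)=(1,2,2)$. For a large number $\kappa$, solve
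$$\ddot y_k=-\omega_k^2Q'(y_k),\qquad y(0)=y\in(-1,1)^3,\qquad\dot y(0)=v/\kappa,$$
and put $v'(y,v)=\kappa\dot y(\pi)$. Let $A_k=(y_k^2+v_k^2/(\kappa\omega_k)^2)^{1/2}$.

If $A_k<1$, the $k$th coordinate stays in one well and $v'_k=(Ov)_k$. If $A_k>1$, then $\dot y_k=\pm\omega_kA_k\cos\theta$. Here $\theta$ moves with speed $\omega_k$ around the interval $[-\theta_0,\theta_0]$ with its ends identified, and $\sin\theta_0=1/A_k$. Since $\omega_k$ is an integer, $\theta$ advances in time $\pi$ by $\omega_k(\pi-2\theta_0)$ modulo the period. Using $\pi-2\theta_0\le\pi\cos\theta_0$, we find
$$|v'_k-v_k|\le\kappa\omega_k^2A_k\,\pi\cos\theta_0=\pi\kappa\omega_k^2\sqrt{A_k^2-1}\le2\pi|v_k| .$$
Thus, for almost every $y$,
\begin{equation}\label{model}
|v'(y,v)|\le(1+2\pi)|v|,\quad\text{and}\quad v'(y,v)=Ov\ \text{ once $\kappa$ is large.}
\end{equation}

Now let $Q_\eta$ be a mollification of $Q$, and take $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$. Let $T$ be the evolution, for a time $\pi h/\kappa$, in the external potential
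$$f_\alpha(x)=m_\alpha\kappa^2\chi(x)\sum_{k=1}^3\omega_k^2Q_\eta(x^k/h),\qquad f_\beta=0\quad(\beta\ne\alpha).$$
It is attainable by Lemma 2. In the variables $x/h$ and $\kappa t/h$, the interparticle forces and $\nabla\chi$ appear with a factor $h$. As $h\to0$, therefore, the positions move by $O(h)$ and the final velocities are $v_i''+o(1)$, uniformly on compact subsets of $\Omega$. Here $v''_i$ is given by the one-particle problem with $\chi(x_i)Q_\eta$ in place of $Q$ and with $y=x_i/h$. For the other species $v''_i=v_i$.

Conservation of energy gives $|E\circ T-E|\le C\kappa^2|n|$ on all of $\Omega$. The same bound holds for the change of kinetic energy computed from the $v''_i$. Since $\mu$ has a density, the periodic dependence on $x_i/h$ is replaced by its mean when we integrate and let $h\to0$. Next let $\chi\uparrow1_B$, and then $\eta\to0$. For almost every $y$ the cusps of $Q$ are crossed transversally, so $v''_i\to v'(y,v_i)$ for the $\alpha$-particles in $B$. By dominated convergence and \eqref{model}, the iterated upper limit of
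$$\int\big(\min\{1,{\rm dist}(Tz,gz)\}+|E(Tz)-E(z)|\big)\,d\mu(z)$$
is at most
$$C\int\sum_i(1+|v_i|)\int_{(-1,1)^3}|v'(y,v_i)-Ov_i|\,dy\,d\mu .$$
By \eqref{model} this tends to zero as $\kappa\to\infty$.
\end{proof}

In particular, Loschmidt's reversal of all velocities is attainable. It conjugates $\Phi_t$ to $\Phi_{-t}$, so {\it $\Phi_t$ is attainable for all real $t$}.

\subsection{Conditional rotations}

So far every particle has been treated independently of the others. We now use the interaction.

A {\it cell} $\mathcal B$ is specified by disjoint small open balls $B_1,\dots,B_k$ and a species for each ball. It consists of the position configurations with exactly one particle, of the given species, in each ball and no other particles. Over a cell the particles can be labelled by their balls.

\begin{lem}[{\bf Conditional rotations}]
Let $\mathcal B$ be a cell, $e$ a unit vector, and $\theta(x,v_2,\dots,v_k)$ a measurable function. Consider the map that rotates $v_1$ about $e$ through the angle $\theta$ when $x\in\mathcal B$, and is the identity on the rest of $\Omega$. This map is attainable.
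\end{lem}

\begin{proof}
Consider smooth vector fields on $\Omega$ that preserve volume and $E$. They are complete. Let $\mathfrak g$ be the set of those whose flow is attainable for all real times. By Lemma 1 and the product formulas for sums and commutators, $\mathfrak g$ is a Lie algebra. With $a_i=F_i/m_i$ denoting the accelerations, it contains
$$\mathsf H=\sum_i\big(v_i\cdot\partial_{x_i}+a_i\cdot\partial_{v_i}\big).$$

The algebra $\mathfrak g$ is closed in the following sense. Let $\mathsf Z$ be smooth and preserve volume and $E$. If on each set $K=\{E\le{\rm const}\}$ it is an $L^1(K)$ limit of fields $\mathsf Z_j\in\mathfrak g$, then $\mathsf Z\in\mathfrak g$. Indeed, differentiating $e^{(t-s)\mathsf Z}e^{s\mathsf Z_j}z$ in $s$ and using the invariance of volume gives
$$\int_K{\rm dist}(e^{t\mathsf Z_j}z,e^{t\mathsf Z}z)\,dz\le C(\mathsf Z,K,t)\int_K|\mathsf Z_j-\mathsf Z|\,dz .$$

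Put $\mathsf R_i^e=(e\times v_i)\cdot\partial_{v_i}$. For functions $f,f'$ that do not depend on $v_i$,
\begin{equation}\label{so3}
[f\mathsf R_i^e,f'\mathsf R_i^{e'}]=-ff'\,\mathsf R_i^{e\times e'} .
\end{equation}
Write $\xi_i=(\alpha_i,x_i)$. Let $\mathcal A$ be the set of smooth functions $f(i;\xi)$, of a position configuration $\xi$ with one marked particle $i$, such that $\sum_if(i;\xi)\mathsf R_i^e\in\mathfrak g$ for all $e$. By \eqref{so3}, $\mathcal A$ is an algebra. By Lemma 3 it contains all smooth functions of $\xi_i$ alone.

\smallskip
{\it Step 1: $\mathcal A$ contains $\sum_{j\ne i}h(\xi_j)$ for every smooth $h$.}
Fix $K$ and two species $\alpha,\alpha'$, not necessarily different. Let $M(x-x')$ be the Hessian of their periodized pair potential. It is real analytic for $x\ne x'$ and not identically zero, so it is nonzero for almost every $(x,x')$. At such a point choose antisymmetric matrices $J,J'$ with $J'MJ\ne0$. Then choose disjoint balls $B\ni x$ and $B'\ni x'$ such that some entry $\gamma$ of $J'MJ$ is bounded away from zero on $B\times B'$. Take the balls so small that on $K$ each holds at most one particle.

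Let $b(\xi)$ be smooth with compact support in $\{\alpha\}\times B$, and write $b_i=b(\xi_i)$. By Lemma 3, $\sum_ib_i\,Jv_i\cdot\partial_{v_i}\in\mathfrak g$. Its commutator with $\mathsf H$ is
$$\mathsf Z=\sum_i\Big(b_i\,Jv_i\cdot\partial_{x_i}-b_i\,Ja_i\cdot\partial_{v_i}-(v_i\cdot\nabla b_i)\,Jv_i\cdot\partial_{v_i}\Big).$$
Form $\mathsf Z'$ in the same way from $J'$ and a function $b'$ supported in $\{\alpha'\}\times B'$. These two fields move different particles. They fail to commute only because the acceleration of one particle depends on the position of the other, through $\partial a_j/\partial x_i=M(x_i-x_j)/m_j$. In the variables $w_i=\sqrt{m_i}\,v_i$ the result is
\begin{equation}\label{pair}
[\mathsf Z,\mathsf Z']=\sum_{i\ne j}\frac{b_ib'_j}{\sqrt{m_im_j}}\Big(G^{\sf T}w_j\cdot\partial_{w_i}-Gw_i\cdot\partial_{w_j}\Big),\qquad G=J'M(x_i-x_j)J .
\end{equation}

By Lemma 3 we may conjugate this field with constant orthogonal maps of the velocities in $B$ and in $B'$. This replaces $G$ by $O'GO$, with arbitrary $O,O'\in{\rm O}(3)$. Orthogonal matrices span all $3\times3$ matrices. By taking linear combinations we may therefore replace $G$ in \eqref{pair} by $\gamma$ times any matrix unit, and remain in $\mathfrak g$.

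Two choices of matrix unit give the rotations in the planes $(w_i^1,w_j^1)$ and $(w_i^2,w_j^1)$. In the second choice use cutoffs equal to one on the supports of $b$ and $b'$. On $K$ the commutator of these two fields is a nonzero constant multiple of
$$\sum_{i\ne j}b(\xi_i)b'(\xi_j)\gamma(x_i,x_j)^2\,\mathsf R_i^{e},$$
where $e$ is the third axis. The other axes are treated alike. The functions $bb'\gamma^2$ span a dense subspace of $L^1(B\times B')$, and the sets $B\times B'$ cover almost all pairs of points. Hence $\sum_{i\ne j}h(\xi_j)\mathsf R_i^e$ is an $L^1(K)$ limit of elements of $\mathfrak g$. Since $K$ was arbitrary, Step 1 follows.

\smallskip
{\it Step 2: Dependence on all positions.}
The functions of $\xi_i$ and the sums in Step 1 separate marked configurations, including those in different sectors. By the Stone--Weierstrass theorem and the closure property, $\mathcal A$ contains all smooth functions. In particular, for $f\in C_c^\infty(\mathcal B)$ the field $f\mathsf R_1^e$, extended by zero, lies in $\mathfrak g$.

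\smallskip
{\it Step 3: Dependence on the other velocities.}
For such $f$,
$$[\mathsf H,f\mathsf R_1^e]=\Big(\sum_jv_j\cdot\partial_{x_j}f\Big)\mathsf R_1^e+f\big((e\times a_1)\cdot\partial_{v_1}-(e\times v_1)\cdot\partial_{x_1}\big).$$
This field vanishes unless $x\in{\rm supp}\,f$. For $j\ne1$, conjugate it with the reflection of the $l$th velocity component in the ball $B_j$, and subtract. This leaves
$$2v_j^l\,\frac{\partial f}{\partial x_j^l}\,\mathsf R_1^e\in\mathfrak g .$$
The derivative can be made equal to one on any compact subset of $\mathcal B$. By \eqref{so3}, $\mathfrak g$ then contains $f(x)\Pi(v_2,\dots,v_k)\mathsf R_1^e$ for all $f\in C_c^\infty(\mathcal B)$ and all polynomials $\Pi$. By closure it contains $\theta\mathsf R_1^e$ for all smooth, compactly supported $\theta(x,v_2,\dots,v_k)$. A measurable $\theta$ is an almost everywhere limit of such functions, and Lemma 1 completes the proof.
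\end{proof}

\subsection{Exchanging sets of equal volume}

Fix a sector $\Omega_n$ with $|n|\ge2$. Let $\sigma$ be a volume-preserving involution of $\Omega_n$. For a $\sigma$-invariant set $A$, let $\sigma_A$ be equal to $\sigma$ on $A$ and to the identity on the rest of $\Omega$. We call $\sigma$ a {\it swap} if $\sigma_A$ is attainable for every relatively compact invariant set $A$. Kicks and the maps $\Phi_t$ are homeomorphisms that are attainable together with their inverses, so they conjugate swaps to swaps.

\begin{lem}[{\bf Swaps act ergodically}]
A subset of $\Omega_n$ that is invariant under all swaps is null or has null complement.
\end{lem}

\begin{proof}
Let $\sigma$ rotate $v_1$ through $\pi$ about some axis, over a cell $\mathcal B$. We first show that $\sigma$ is a swap. Lemma 4 does not allow a condition on $v_1$ itself. We obtain one by a commutator, as is done for logic gates with several control bits \cite{Ba}.

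Let $A_1$ be a $\sigma$-invariant set of values of $v_1$, and let $A_2$ be any set of values of $(x,v_2,\dots,v_k)$. Let $R$ be a rotation of $v_2$ through $2\pi/l$. By Lemma 4 the following two maps and their inverses are attainable:
$$g:\ \text{apply $\sigma$ if $(x,v_2,\dots,v_k)\in A_2$};\qquad h:\ \text{apply $R$ if $v_1\in A_1$}.$$
The product $gh^{-1}gh$ applies $\sigma$ exactly on $A_1\times(A_2\,\triangle\,R^{-1}A_2)$.

The space of $v_2$ consists of $l$ wedges that $R$ permutes cyclically. Given any set $A_3$, we can define $A_2$ wedge by wedge so that $A_2\,\triangle\,R^{-1}A_2$ agrees with $A_3$ outside the last wedge. Letting $l\to\infty$, we see that $\sigma_{A_1\times A_3}$ is attainable. Finite disjoint unions of such products approximate every $\sigma$-invariant set over $\mathcal B$, locally in measure. So $\sigma$ is a swap.

Conjugate $\sigma$ with a kick that is constant on $B_1$. This shows that the half-turn of $v_1$ about {\it any} line in $\R^3$ is a swap. Two half-turns about parallel lines give an arbitrary translation. The same holds for every particle and every cell. Hence the indicator function $\chi$ of a set invariant under all swaps depends only on the positions.

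The function $\chi\circ\Phi_t$ is also invariant under all swaps, so it too is independent of the velocities. Differentiating at $t=0$, in the sense of distributions, we find that $\sum_iv_i\cdot\partial_{x_i}\chi$ is independent of the velocities. Thus $\nabla\chi=0$, and $\chi$ is constant because $\Omega_n$ is connected.
\end{proof}

The remaining argument is the exhaustion method used for full groups in ergodic theory \cite{Dy}.

\begin{proof}[Proof of Theorem 2]
Let $A,A'\subset\Omega_n$ be disjoint, relatively compact and of equal positive volume. The essential union of the images of $A$ under finite products of swaps is invariant under all swaps. By Lemma 5 it is $\Omega_n$. So there are swaps $\sigma_1,\dots,\sigma_k$ and a set $A_0\subset A$ of positive volume such that, with $A_j=\sigma_jA_{j-1}$, we have $A_k\subset A'$.

Take $k$ as small as possible. The $A_j$ are then disjoint, since an overlap of positive volume would give a shorter chain. After shrinking $A_0$ they are also relatively compact. Let $t_j=(\sigma_j)_{A_{j-1}\cup A_j}$. The attainable map
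$$t_1\cdots t_{k-1}\,t_k\,t_{k-1}\cdots t_1$$
exchanges $A_0$ with $A_k$ and fixes everything else.

Take a maximal family of such exchanges with disjoint supports. It is countable. The unused parts of $A$ and $A'$ have equal volume, and by maximality this volume is zero. All partial products are the identity outside one compact set, so they satisfy a common energy bound. By Lemma 1, {\it some attainable map exchanges $A$ with $A'$ and fixes everything else}. If $A$ and $A'$ overlap, we exchange $A\setminus A'$ with $A'\setminus A$.

Now let $g$ be as in the theorem. It moves only finitely many sectors, so we may assume that it is the identity outside a compact set $K\subset\Omega_n$. Partition $K$ into finitely many sets $K_j$ of diameter less than $\eps$. One exchange carries $g^{-1}K_1$ onto $K_1$. A second carries the current image of $g^{-1}K_2$ onto $K_2$ without disturbing $K_1$, and so on. The product is within $\eps$ of $g$ and is the identity outside $K$. Lemma 1 applies as $\eps\to0$.
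\end{proof}

\section{Macroscopic states}

\subsection{Counting microstates}

Theorem 2 reduces accessibility to a comparison of volumes. Parts (a) and (b) of the next lemma are versions of the large deviation bound and of McMillan's theorem for point processes \cite{GZ,Fr}; we include short proofs. Part (c) provides a small surplus of volume, uniformly in the particle numbers. This is what we need when $S(X)=S(Y)$.

\begin{lem}[{\bf Entropy and volume}]
Let $Y$ be a reproducible state, and write $S=S(Y)$ and $N=N(Y)$.
\begin{itemize}
\item[(a)] For every $\delta>0$ there is a test such that the microstates passing it for $Y$ have volume at most $e^{L^3(S+\delta)}$, for large $L$.
\item[(b)] For every $\delta>0$, sets of volume at most $e^{L^3(S-\delta)}$ have probability tending to zero for samples of $Y$.
\item[(c)] For every test there is a $\delta>0$ with the following property. Let $G_L$ be the set of microstates that pass the test for $Y$ and have no particle within distance $\delta L$ of the faces of the cubes. Then, for large $L$,
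$$|G_L\cap\Omega_n|\ge e^{L^3(S+\delta)}\qquad\text{whenever}\quad|L^{-3}n-N|\le\delta .$$
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\pi_\beta$ be the Poisson process with intensity $e^{-\beta|v|^2}dx\,dv$ for each species. Its density in a region $\Lambda$ has the form $\exp(-c_\beta|\Lambda|-\beta\sum_i|v_i|^2)$. Let $P$ be one of the phases of $Y$, and let $\eps>0$. In a large cube $\Lambda_0$, the relative entropy of $P$ with respect to $\pi_\beta$ is at least $|\Lambda_0|(c_\beta-s(P)-\eps)$. By the variational formula for relative entropy, there is a bounded function $\psi$ of the particles in $\Lambda_0$ with
$$\Ex_{\pi_\beta}e^{|\Lambda_0|\psi}=1,\qquad\Ex_P\psi\ge c_\beta-s(P)-2\eps .$$

Consider the tilings of space by a shifted grid of copies of $\Lambda_0$. The quantity $|\Lambda|\langle\psi\rangle_\Lambda$ is the average, over the shifts, of the sum of $|\Lambda_0|\psi$ over the tiles inside $\Lambda$. The tiles are independent under $\pi_\beta$. Jensen's inequality therefore gives
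$$\int\exp\Big(|\Lambda|\big(\langle\psi\rangle_\Lambda-c_\beta\big)-\beta\sum_i|v_i|^2\Big)dz\le1 ,$$
where the integral is over the microstates in $\Lambda$.

Take the test consisting of these functions $\psi$, one for each phase, with tolerance $\eps$. Multiply the inequalities for the cubes $\Lambda=LD_j$. By \eqref{stab}, passing microstates have $\sum_i|v_i|^2\le CL^3$, with $C$ independent of $\beta$ and $\eps$. Their volume is thus at most $\exp(L^3(S+3\eps\sum_jV_j+C\beta))$. It remains to choose $\beta$ and $\eps$ small.

\smallskip
(b) Let $f_L$ be the density of the sample, and put $\zeta_L=L^{-3}\log f_L+S$. Then $\Ex\zeta_L\to0$. The sample passes the test of (a) with probability tending to one. The part of the passing set where $\zeta_L<-2\delta$ has probability at most $e^{-\delta L^3}$. So the negative part of $\zeta_L$ tends to zero in probability.

This negative part is also uniformly integrable. Indeed, let $\varpi$ be the density of $\pi_1$ in the union of the cubes. Then $-\log\varpi\le C(L^3+E)$, and the event $f_L<e^{-t}\varpi$ has probability at most $e^{-t}$. It follows that $\zeta_L\to0$ in mean. A set of volume at most $e^{L^3(S-\delta)}$ therefore has probability at most $e^{-\delta L^3/2}+{\rm Prob}(\zeta_L>\delta/2)$, which tends to zero.

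\smallskip
(c) Let $Y'$ be obtained from $Y$ by multiplying all velocities by $1+\gamma$ and shrinking each cube about its center by a factor $1-\eta$, at unchanged density. Then
$$N(Y')=(1-\eta)^3N,\qquad S(Y')=(1-\eta)^3\big(S+3|N|\log(1+\gamma)\big).$$
As $\gamma\to0$ the energy densities converge to their original values. So do the expectations of the test functions, since dilations act continuously on $L^1$ densities. Choose $\gamma$ so that these changes are small compared with the given tolerance. Then choose $\eta\ll\gamma$, and finally $\delta\ll\eta$, with $S(Y')\ge S+3\delta$.

Consider the microstates that pass the given test for $Y'$ with tolerance $\delta$, and contain no species absent from $Y$. By (b) their volume is at least $e^{L^3(S+2\delta)}$. They lie in polynomially many sectors, so one sector $\Omega_{n'}$ contains a part of volume at least $e^{L^3(S+\delta)}$. If $|L^{-3}n-N|\le\delta$, then $0\le n_\alpha-n'_\alpha\le C\eta L^3$ for every $\alpha$.

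We add the missing particles in the middle third of the shell between the first cube and its shrunken copy. This region has volume at least $c\eta L^3$. We can therefore give each new particle its own small box, with a size and spacing independent of $\eta$ and $L$. Let its velocity range over a ball such that its phase volume is exactly one.

The resulting subset of $\Omega_n$ still has volume at least $e^{L^3(S+\delta)}$. By \eqref{stab} and \eqref{tail}, the energy has changed by at most $C\eta L^3+o(L^3)$. The averages over the original and the shrunken cubes differ by $O(\eta)+o(1)$. All particles are at distance at least $c\eta L\ge\delta L$ from the original faces. So the set lies in $G_L$.
\end{proof}

\subsection{Proof of the entropy principle}

\begin{proof}[Proof of Theorem 1]
It suffices to prove \eqref{EPmix}. Write $X=\sum_ap_aX_a$ and $Y=\sum_bq_bY_b$, and let $\mu_L$ be the distribution of the sample of $X$.

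Suppose $X\prec Y$, and fix $t$ and $\delta>0$. Choose one test that works in Lemma 6(a) for all the $Y_b$. Let $G$ be the union of the passing sets of those $Y_b$ with $S(Y_b)\le t$. For the protocols belonging to this test, $\mu_L(T_L^{-1}G)\ge\mathcal F_Y(t)-o(1)$. By Liouville's theorem, $|T_L^{-1}G|=|G|\le Ce^{L^3(t+\delta)}$. Lemma 6(b) then gives $\mu_L(T_L^{-1}G)\le\mathcal F_X(t+2\delta)+o(1)$. Letting $L\to\infty$ and then $\delta\to0$, we get $\mathcal F_Y(t)\le\mathcal F_X(t)$.

Conversely, suppose $\mathcal F_X\ge\mathcal F_Y$, and fix a test. Take $\delta<|N(X)|/2$ and sets $G_b$ as in Lemma 6(c) for all the $Y_b$. By Lemma 6(a), each $X_a$ has a passing set $A_a$, with tolerance at most $\delta$, such that $|A_a|\le e^{L^3(S(X_a)+\delta/2)}$. Samples of $X_a$ lie in $A_a$ with probability tending to one. All these sets are relatively compact.

Number the $Y_b$ in order of increasing entropy. The union of the $A_a$ with $S(X_a)\le S(Y_b)$ has $\mu_L$-probability at least
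$$\mathcal F_X(S(Y_b))-o(1)\ge q_1+\dots+q_b-o(1).$$
We can therefore choose, one after another, disjoint subsets $A'_b$ of these unions with $\mu_L(A'_b)\to q_b$. Their volumes satisfy $|A'_b|\le Ce^{L^3(S(Y_b)+\delta/2)}$.

For large $L$, in each sector that meets the sets $A_a$, the volume of $G_b$ exceeds $|A'_1|+\dots+|A'_b|$. So there are disjoint sets $G'_b\subset G_b$ with the same volume as $A'_b$ in every sector. Sets of equal volume are isomorphic as measure spaces. Hence there is a map $g$ as in Theorem 2 with $gA'_b=G'_b$ for all $b$. It can be taken to be the identity outside the union of these sets.

By Theorem 2 and \eqref{lusin}, there are protocols with $\mu_L(T_L^{-1}G'_b)\to q_b$. Conditioning the final distribution on $G'_b$ gives the required measures $\nu_{b,L}$.
\end{proof}

The first half of the proof uses only the conservation of volume. Allowing other Hamiltonian driving of these particles would therefore not enlarge the relation $\prec$.

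\subsection{Comparability and the entropies $S_\pm$}

Fix the matter content, and let $\Gamma$ be a set of reproducible states on which $S$ takes every real value. The case of interest is the set of equilibrium states. Following \cite{LY2}, put
$$S_-(X)=\sup\{S(Z):Z\in\Gamma,\ Z\prec X\},\qquad S_+(X)=\inf\{S(Z):Z\in\Gamma,\ X\prec Z\}.$$
The next theorem says that, in this model, the gap between them measures how much the entropy varies between preparations. The distance from equilibrium plays no role.

\begin{thm}[{\bf Reproducibility and uniqueness of entropy}]
For a mixed state $X=\sum_ap_aX_a$,
\begin{equation}
\boxed{\;S_-(X)=\min_aS(X_a),\qquad S_+(X)=\max_aS(X_a).\;}
\end{equation}
If the two values agree, and in particular if $X$ is reproducible, then $X$ is adiabatically equivalent to a state in $\Gamma$. Otherwise $X$ is not comparable with any $Z\in\Gamma$ such that $S_-(X)<S(Z)<S_+(X)$. On reproducible states, $S$ is the only function that is monotone under $\prec$ and agrees with the entropy on $\Gamma$.
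\end{thm}

\begin{proof}
By \eqref{EPmix}, $Z\prec X$ holds exactly when $S(Z)\le\min_aS(X_a)$, and $X\prec Z$ holds exactly when $\max_aS(X_a)\le S(Z)$. All the statements follow, since a monotone function takes equal values on equivalent states.
\end{proof}

As an example, take the positions from any phase of a single species. Give the particles independent velocities with a bounded, compactly supported density of mean zero, such that $\Ex(|v|^2v)\ne0$. This is a phase that carries a heat flux, which can be as large as we like. By Theorem 3 it is adiabatically equivalent to an equilibrium state, so the flux can be switched off and on reversibly. This is the possibility doubted in \cite{LY2}, Sect.~3.3. It does not conflict with the toy example in Sect.~3.4 of that paper, where the operations are restricted.

\subsection{Protocols independent of the size of the system}

The protocols in Theorem 1 depend on $L$. One might suspect that the theorem relies on their becoming ever longer and more intricate as $L\to\infty$. This dependence disappears if bodies may be split and recombined, as in axiom A5 of \cite{LY2}. We treat these two operations as ideal.

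Let $X$ and $Y$ be reproducible, with cubes $D_j$ and $D'_j$, and let $L=M\ell$ with $M$ an integer. Consider the following process on a sample of $X$ of size $L$.
\begin{itemize}
\item Cut each cube $LD_j$ into $M^3$ congruent cubic pieces. Form $M^3$ {\it parcels}, each consisting of one piece from every cube.
\item Place each parcel in its own copy of the torus magnified by $\ell$, and apply the same protocol $T$ to all of them.
\item From each cube $\ell D'_j$ take the particles at distance more than $1/2$ from its faces. Stack these cubes, with these contents, to form the cubes $LD'_j$.
\end{itemize}
No parcel is inspected. At fixed $\ell$ the protocol may fail on a positive fraction of the parcels, and it is here that the energy condition in \eqref{att} is needed.

\begin{thm}[{\bf One protocol for all sizes}]
Suppose $N(X)=N(Y)$ and $S(X)\le S(Y)$. For every test, with tolerance $\eps$, there are a size $\ell$ and a protocol $T$ such that, for every $M\ge1$, the following holds with probability at least $1-\eps$. The stacked body passes the test for $Y$, and the sum of $E$ over the parcels that leave any particle behind is at most $\eps L^3$.
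\end{thm}

By \eqref{stab}, the last condition bounds both the number and the energy of the particles left behind.

\begin{proof}
By translation invariance, each parcel is distributed as a sample of $X$ of size $\ell$. Take $\delta$ and $G_\ell$ from Lemma 6(c), for the given test with tolerance $\eps/2$. Call a parcel {\it good} if it ends in $G_\ell$, and {\it bad} otherwise.

The map $g$ in the proof of Theorem 1 sends the parcel into $G_\ell$ with probability $1-o(1)$ as $\ell\to\infty$. It moves only microstates with $E\le C\ell^3$. Thus $E\circ g\le E+C\ell^3$, and $\ell^{-3}E\circ g$ is uniformly integrable. By Theorem 2 and \eqref{lusin}, there are protocols $T=T_\ell$ with
\begin{equation}\label{bad}
{\rm Prob}({\rm bad})=o(1),\qquad\Ex(1_{\rm bad}\,E\circ T)=o(\ell^3),\qquad\Ex(E\circ T)\le C\ell^3 .
\end{equation}

For large $\ell$, good parcels leave nothing behind. After stacking, particles from different pieces are at distance at least one, so no $r_i$ has decreased. A particle of a good parcel is at distance at least $\delta\ell$ from all other pieces and from all periodic images, both before and after stacking. Hence \eqref{stab} and \eqref{tail} give
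$$\Big|H({\rm stack})-\sum_{\rm good}H({\rm parcel})\Big|\le C(\delta\ell)^{3-q}\sum_{\rm all}E({\rm parcel})+C\sum_{\rm bad}E({\rm parcel}).$$
The bad parcels contain at most $C\sum_{\rm bad}E({\rm parcel})$ particles. Each average $\langle\psi\rangle_{LD'_j}$ differs by $O(1/\ell)$ from the mean of the averages over the pieces.

By \eqref{bad}, the right side of the display has expectation $o(1)L^3$, and the expected fraction of bad parcels is $o(1)$. Both estimates hold as $\ell\to\infty$, uniformly in $M$. Since good parcels pass the test with tolerance $\eps/2$, Markov's inequality completes the proof.
\end{proof}

\section{Summary and Conclusions}

\quad\ \ 1. For Lennard-Jones fluids and mixtures, both directions of the Entropy Principle follow from Newton's equations, including additivity for compound states. Driving by finitely many external fields takes the place of the ergodic hypothesis.
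\medskip

2. All reproducible states of the same matter content are comparable, and they have a unique entropy. Fluxes and phase coexistence are no obstacle.
\medskip

3. A mixed state fails to be comparable with some equilibrium state exactly when its entropy varies between preparations. In that case $S_-$ and $S_+$ are the smallest and the largest values that occur.
\medskip

4. We have not bounded the strength or duration of the fields needed for a given accuracy. Their independence of the size of the system has been shown only with ideal splitting and recombination. It remains open which non-equilibrium states of this model are comparable when the fields are limited in advance.

\end{document}
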